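# A SHORT PROOF OF THE REPRESENTATION THEOREM FOR ISOMETRIES OF FUNCTION SPACES

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

This note gives an elementary proof of Zaidenberg's theorem ([Za1], [Za2, Theorem 1]). The theorem says that, unless $L_2$ intervenes, a surjective linear isometry between complex symmetric spaces, or between projection provided ideal spaces, is a weighted composition operator. We prove both parts without assuming separability or the Fatou property, and we need the hypotheses on only one of the two spaces.

As in [Za2], the plan is Lumer's [Lu2]: describe the Hermitian operators, then conjugate them by the isometry. The simplification is in the first step. Suppose that a Hermitian operator sends $\chi_A$ to $\chi_S$, with $A$ and $S$ disjoint. For each step function $y$ on $S$ we write down a Hermitian operator that sends $\chi_A$ to $y$, and sends $y$ to a function depending linearly on $|y|^2$. After compression, it generates a rotation of the plane spanned by $\chi_A$ and $y$. A quarter turn then shows that $\|y\|^2$ is linear in $|y|^2$. We have not found this computation in the literature.

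The principle that an off-diagonal entry forces a Euclidean norm is old [ScTu], [KaWo]. In [Za2] (see also [FlJa, Chapter 5]) it is obtained from the dimension of an orbit of a compact Lie group. That proof also quotes a lemma from Rolewicz's book, theorems of Zabreiko and Semenov, and an earlier theorem of Zaidenberg to pass from step functions to the whole space. Another route varies the phases of a vector and of its norming functional [Ta], [ScTu], [Ar]. It is used in [HuSu] for symmetric operator spaces with order continuous norm; spaces with the Fatou property are treated in [FGHS]. Those two papers cover neither general symmetric spaces nor the ideal case. Real spaces require other methods [KaRa], [GuHu].

The proof below uses no Lie groups, no duality and none of the results just listed. It borrows the compression to step functions from [Lu2] and [Za2], and Lemma 1 is an operator form of the variation of phases. Lemmas 3 and 4 are standard in substance (for the former, cf. [LiTz, 1.b.2]). We prove all of these. Beyond elementary analysis, only two classical facts about Lebesgue measure are quoted.

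## HERMITIAN OPERATORS

Scalars are complex, $\Omega$ is a finite or infinite interval with Lebesgue measure $\mu$, and null sets are ignored. Let $\Sigma_0$ be the family of sets of finite measure. The two quoted facts are the following.

**(M1)** Two measurable sets of equal measure are related, up to null sets, by an invertible measure preserving map [Ke, 17.41]. (For infinite measure, cut both sets into pieces of measure one.)

**(M2)** Every isomorphism from the Boolean algebra of measurable subsets of $\Omega_1$, modulo null sets, onto that of $\Omega_2$ has the form $\sigma\mapsto\varphi^{-1}(\sigma)$. Here $\varphi:\Omega_2\to\Omega_1$ is a Borel isomorphism that preserves null sets in both directions [Ke, 15.10].

An *ideal space* is a Banach space $E$ of measurable functions on $\Omega$ which contains, with each $f$, every measurable $g$ with $|g|\le|f|$, and in which $\|g\|\le\|f\|$ for such $g$. As in [Za2], we require $\chi_\sigma\in E$ for $\sigma\in\Sigma_0$. The space is *symmetric* if membership and norm depend only on the distribution of $|f|$. We identify a bounded function with the operator of multiplication by it, and write $\rho_\sigma$ for multiplication by $\chi_\sigma$.

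**Definition 1.** $E$ is *projection provided* if, for any disjoint $\omega_0,\dots,\omega_n\in\Sigma_0$, there is a contractive projection $R$ of $E$ onto the span of the $\chi_{\omega_j}$ that commutes with each $\rho_{\omega_j}$.

It is well known that in a symmetric space averaging over the $\omega_j$ is such a projection. To see that it is contractive, cut each $\omega_j$ into $N$ parts of equal measure. If $s$ is constant on these parts and zero elsewhere, then $Rs$ is the mean of $N$ cyclic rearrangements of $s$, so $\|Rs\|\le\|s\|$. Given $x\in E$, vary the cuts and choose such functions $0\le s\le|x|$ whose integrals over the $\omega_j$ tend to those of $|x|$. It follows that the latter integrals are finite and that $\|Rx\|\le\|R|x|\|\le\|x\|$.

**Definition 2.** $E$ is *free from $L_2$-components* if there is no $S\in\Sigma_0$ of positive measure such that $\rho_SE$ is a space $L_2(S,\nu)$, with the same norm.

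A bounded operator $H$ on a Banach space is *Hermitian* if $e^{itH}$ is an isometry for every real $t$. Equivalently [Lu1],
$$\|I+itH\|\le 1+o(|t|)\qquad(t\to0,\ t\in\mathbb R).\tag{1}$$
One implication follows from $I+itH=e^{itH}+O(t^2)$. For the other, $e^{itH}=\lim_n(I+itH/n)^n$ shows that $e^{itH}$ and its inverse are contractions. By (1) and convexity of the norm, the Hermitian operators form a real vector space. Conjugation by a surjective isometry preserves the Hermitian property. Each $\rho_\sigma$ is Hermitian, since unimodular functions act isometrically.

**Proposition 1.** *If $E$ is projection provided and free from $L_2$-components, then every Hermitian operator on $E$ commutes with every $\rho_\sigma$.*

*Proof.* We use three lemmas, valid in any projection provided space.

**Lemma 1.** *Let $H$ be Hermitian, let $f$ be a bounded function vanishing off a set $S$, and put $P=\rho_{\Omega\setminus S}$. Then*
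$$H_f=fHP+PH\bar f$$
*is Hermitian.*

*Proof.* If $|f|=\chi_S$, then $U_\pm=P\pm f$ are surjective isometries with inverses $P\pm\bar f$, and
$$2H_f=U_+HU_+^{-1}-U_-HU_-^{-1}.$$
The general case follows because $H_f$ is real-linear in $f$, and every $f$ with $|f|\le\chi_S$ is the mean of two functions of modulus $\chi_S$. ∎

Directly from the definition,
$$H_fx=f\cdot Hx\ \text{ if }x=0\text{ on }S,\qquad H_fy=PH(\bar fy)\ \text{ if }y=0\text{ off }S.\tag{2}$$

For disjoint $A,S\in\Sigma_0$ of positive measure, write $A\rightsquigarrow S$ if $H\chi_A=\chi_S$ for some Hermitian $H$. Call $S\in\Sigma_0$ *Euclidean* if
$$\Big\|\sum_jc_j\chi_{\omega_j}\Big\|^2=\sum_j|c_j|^2\,\|\chi_{\omega_j}\|^2\tag{3}$$
for all finite partitions $\{\omega_j\}$ of $S$ and all scalars $c_j$.

**Lemma 2.** *If $A\rightsquigarrow S$, then $S$ is Euclidean.*

*Proof.* Let $H\chi_A=\chi_S$ and $P=\rho_{\Omega\setminus S}$. Fix a partition $\omega_1,\dots,\omega_n$ of $S$, and let $R$ be the projection of Definition 1 for $A,\omega_1,\dots,\omega_n$. Since $R$ commutes with $\rho_S$, the function $RPH\chi_{\omega_j}$ vanishes on $S$. It therefore equals $a_j\chi_A$ for some scalar $a_j$.

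Take $y=\sum c_j\chi_{\omega_j}\ne0$ and put $T=RH_y$. By (2),
$$T\chi_A=y,\qquad Ty=RPH(|y|^2)=\lambda\chi_A,\qquad\text{where }\lambda=\sum_ja_j|c_j|^2 .$$
So $T$ preserves the plane spanned by $\chi_A$ and $y$. On this plane $I+itT=R(I+itH_y)$, so $T$ is Hermitian there by (1). Write $\lambda=\kappa^2$ with $\kappa\in\mathbb C$. The exponential series gives
$$e^{itT}\chi_A=\cos(\kappa t)\,\chi_A+i\,\frac{\sin(\kappa t)}{\kappa}\,y,\tag{4}$$
where the quotient means $t$ if $\kappa=0$. This vector has norm $\|\chi_A\|$ for all real $t$. Both coefficients are therefore bounded, which forces $\kappa$ to be real and nonzero. At $t=\pi/(2\kappa)$ we obtain
$$\|y\|^2=\kappa^2\|\chi_A\|^2=\sum_j|c_j|^2\,a_j\|\chi_A\|^2 .$$
The $a_j$ do not depend on $y$. The choice $y=\chi_{\omega_j}$ gives $a_j\|\chi_A\|^2=\|\chi_{\omega_j}\|^2$, and (3) follows. ∎

In the next lemma we put $\|x\|=\infty$ for $x\notin E$.

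**Lemma 3.** *If Euclidean sets $S_n$ increase to $S$, then $\nu(\sigma)=\|\chi_\sigma\|^2$ is a measure on $S$, and $\rho_SE=L_2(S,\nu)$ with the same norm.*

*Proof.* Let $0\le y_n\uparrow x$, where $y_n$ is a step function supported in $S_n$. We claim that $\|y_n\|\to\|x\|$. This is clear if the norms $\|y_n\|$ are unbounded. Otherwise, (3) gives
$$\|y_m-y_n\|^2\le\|y_m\|^2-\|y_n\|^2\qquad(m>n),$$
so $y_n$ converges in $E$ to some $z$. The positive cone is closed, so $y_n\le x\le z$. Hence $x\in E$ and $\|x-y_n\|\le\|z-y_n\|\to0$, which proves the claim.

For disjoint $\sigma_j\subset S$, the claim and (3) give
$$\nu\Big(\bigcup_j\sigma_j\Big)=\lim_n\sum_{j\le n}\nu(\sigma_j\cap S_n)=\sum_j\nu(\sigma_j).$$
Thus $\nu$ is a measure, and (3) reads $\|y_n\|^2=\int y_n^2\,d\nu$. By monotone convergence, $\|x\|^2=\int|x|^2d\nu$ for every measurable $x$ vanishing off $S$. ∎

We can now finish the proof of Proposition 1. First note the following.

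$(*)$ *Let $H$ be Hermitian and $x\in E$, and suppose that $Hx$ does not vanish a.e. on $\{x=0\}$. Then there are a set $S\subset\{x=0\}$ with $0<\mu(S)<\infty$ and a Hermitian $K$ such that $Kx=\chi_S$ and $K\chi_S$ vanishes on $S$.*

Indeed, choose $S$ so that $|Hx|$ is bounded away from zero on it. By (2), we may take $K=H_f$ with $f=1/Hx$ on $S$.

Suppose that a Hermitian $H$ does not commute with some $\rho_\sigma$. Then $\rho_{\Omega\setminus\sigma}H\rho_\sigma$ or $\rho_\sigma H\rho_{\Omega\setminus\sigma}$ is nonzero, so $(*)$ applies to some $x$. It gives a set $A\in\Sigma_0$ of positive measure and a Hermitian $K$ such that $Kx=\chi_A$ and $K\chi_A$ vanishes on $A$. If $K\chi_A$ were zero, then $e^{itK}x=x+it\chi_A$ would be unbounded. Hence
$$\rho_{\Omega\setminus A}K\chi_A\ne0.\tag{5}$$
Now apply $(*)$ to $K$ and $\chi_A$ to get $A\rightsquigarrow S$ for some $S$. By Lemmas 2 and 3 (with $S_n=S$), $\rho_SE$ is an $L_2$-component, contrary to the hypothesis. ∎

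**Proposition 2.** *If $E$ is symmetric and its norm is not proportional to that of $L_2(\mu)$, then every Hermitian operator on $E$ commutes with every $\rho_\sigma$.*

*Proof.* In a symmetric space, $A\rightsquigarrow B$ implies $A\rightsquigarrow C$ for every $C\in\Sigma_0$ of positive measure disjoint from $A$. To see this, cut $C$ into finitely many pieces $C_j$ with $0<\mu(C_j)\le\mu(B)$, and choose $B_j\subset B$ with $\mu(B_j)=\mu(C_j)$. Formula (2) with $f=\chi_{B_j}$ gives $A\rightsquigarrow B_j$. By (M1), some measure preserving automorphism of $\Omega$ fixes $A$ and carries $B_j$ onto $C_j$. Conjugating by the isometry it induces, we get $A\rightsquigarrow C_j$. Adding the corresponding operators gives $A\rightsquigarrow C$.

Suppose the proposition fails. The derivation of (5) did not use the absence of $L_2$-components, so (5) holds for some $K$ and $A$. If $A$ is cut into two halves of equal measure, then by linearity one of them again satisfies (5). We thus find sets $A_1\supset A_2\supset\cdots$ satisfying (5), with $\mu(A_n)\to0$. By $(*)$, the previous paragraph and Lemma 2, the sets
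$$S_n=(\Omega\cap[-n,n])\setminus A_n$$
are Euclidean. They increase to $\Omega$, so $E=L_2(\Omega,\nu)$ by Lemma 3. On $\Sigma_0$, the value $\nu(\sigma)=\|\chi_\sigma\|^2$ is an additive, increasing function of $\mu(\sigma)$. Hence $\nu$ is a multiple of $\mu$, a contradiction. ∎

## MAIN THEOREM

**Theorem 1.** *Let $E_1$ and $E_2$ be ideal spaces on $\Omega_1$ and $\Omega_2$. Assume that either*

*(a) $E_1$ is projection provided and free from $L_2$-components, or*

*(b) $E_1$ is symmetric and its norm is not proportional to that of $L_2(\mu)$.*

*Then every surjective linear isometry $Q:E_1\to E_2$ has the form*
$$(Qf)(t)=q(t)\,f(\varphi(t)),\qquad f\in E_1,\tag{6}$$
*where $q$ is measurable and $\varphi:\Omega_2\to\Omega_1$ is an invertible measurable map that preserves null sets in both directions.*

*Proof.* We need one more lemma.

**Lemma 4.** *Let $V:E\to F$ be a bounded operator between ideal spaces on $\Omega$ and $\Omega'$. Let $\varphi:\Omega'\to\Omega$ be a measurable map under which null sets have null preimages. If $V\rho_\sigma=\rho_{\varphi^{-1}(\sigma)}V$ for all $\sigma$, then $Vf=q\cdot(f\circ\varphi)$ for some measurable $q$ and all $f\in E$.*

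*Proof.* The identity $V(ax)=(a\circ\varphi)Vx$ holds for finitely valued $a$. By uniform approximation it holds for all bounded $a$. Fix a strictly positive $e\in E$, for instance a convergent series of positive multiples of indicators. Given $f\in E$, put $w=e+|f|$. Then
$$Vf=\big((f/w)\circ\varphi\big)\,Vw,\qquad Ve=\big((e/w)\circ\varphi\big)\,Vw .$$
So we may take $q=Ve/(e\circ\varphi)$. ∎

Taking $\varphi$ to be the identity, we see that a bounded projection commuting with every $\rho_\sigma$ is multiplication by an idempotent function. It is therefore itself one of the $\rho_\sigma$.

Let $\sigma\subset\Omega_1$ and $\tau\subset\Omega_2$ be measurable. The projection $Q^{-1}\rho_\tau Q$ is Hermitian on $E_1$, so it commutes with $\rho_\sigma$ by Proposition 1 or 2. Equivalently, $Q\rho_\sigma Q^{-1}$ commutes with $\rho_\tau$. Since $\sigma$ and $\tau$ are arbitrary, both of these projections are multiplications by indicators.

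Conjugation by $Q$ thus maps the family $\{\rho_\sigma\}$ bijectively onto the family $\{\rho_\tau\}$. It preserves products and complements, so it is a Boolean isomorphism. By (M2), there is a map $\varphi$ of the required kind with $Q\rho_\sigma=\rho_{\varphi^{-1}(\sigma)}Q$ for all $\sigma$. Lemma 4 now gives (6). ∎

*Comments.*

1. Propositions 1 and 2, together with Lemma 4, recover the description of Hermitian operators in [Za2]. Such an operator is multiplication by a function $h$. This function is bounded because the operator is, and real because $e^{ith}$ acts isometrically.

2. Part (a) holds, with the same proof, on $\sigma$-finite standard measure spaces, with $\varphi$ defined up to null sets. An atom is itself an $L_2$-component, but it suffices to exclude $L_2$-components of dimension greater than one. Indeed, suppose that $A\rightsquigarrow S$ and $S$ is an atom. Since $\lambda\ne0$ in Lemma 2, we have $PH\chi_S\ne0$, so $S\rightsquigarrow S'$ for some $S'$ by $(*)$. If $S'$ is not an atom, Lemmas 2 and 3 give an excluded component. If it is an atom, then (4), applied to $S\rightsquigarrow S'$, shows that $S\cup S'$ is Euclidean.

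3. Part (b) is not a special case of (a): the symmetric norm $\sup_{\mu(\sigma)\le1/2}\|\chi_\sigma f\|_{L_2}$ on $[0,1]$ has $L_2$-components. Also, the projections of Definition 1 cannot be omitted from (a). For $p\ne2$, the space $L_p([0,1];\ell_2^2)$, viewed as an ideal space on $[0,2]$, is free from $L_2$-components. Yet a rotation of $\ell_2^2$ through $\pi/4$ induces an isometry that is not of the form (6).

## Literature

[Ar] J. Arazy, *Isometries of complex symmetric sequence spaces*, Math. Z. **188** (1985), 427–431.

[FGHS] K. Fang, T. Guo, J. Huang, F. Sukochev, *Isometric structure in noncommutative symmetric spaces*, arXiv:2512.20972 (2025).

[FlJa] R.J. Fleming, J.E. Jamison, *Isometries on Banach Spaces: Function Spaces*, Chapman & Hall/CRC, 2003.

[GuHu] T. Guo, J. Huang, *Characterization of surjective isometries on symmetric function spaces and its noncommutative counterpart: the real case*, arXiv:2608.24567 (2026).

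[HuSu] J. Huang, F. Sukochev, *Hermitian operators and isometries on symmetric operator spaces*, J. Eur. Math. Soc. **26** (2024), 3287–3325.

[KaRa] N.J. Kalton, B. Randrianantoanina, *Surjective isometries on rearrangement-invariant spaces*, Quart. J. Math. Oxford (2) **45** (1994), 301–327.

[KaWo] N.J. Kalton, G.V. Wood, *Orthonormal systems in Banach spaces and their applications*, Math. Proc. Cambridge Philos. Soc. **79** (1976), 493–510.

[Ke] A.S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[LiTz] J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.

[Lu1] G. Lumer, *Semi-inner-product spaces*, Trans. Amer. Math. Soc. **100** (1961), 29–43.

[Lu2] G. Lumer, *On the isometries of reflexive Orlicz spaces*, Ann. Inst. Fourier **13** (1963), 99–109.

[ScTu] H. Schneider, R.E.L. Turner, *Matrices Hermitian for an absolute norm*, Linear and Multilinear Algebra **1** (1973), 9–31.

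[Ta] K.W. Tam, *Isometries of certain function spaces*, Pacific J. Math. **31** (1969), 233–246.

[Za1] M.G. Zaidenberg, *On the isometric classification of symmetric spaces*, Soviet Math. Dokl. **18** (1977), 636–640.

[Za2] M.G. Zaidenberg, *A representation of isometries on function spaces*, arXiv:math/9512203 (1995).
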